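# A short proof that the spherical midpoint method is symplectic

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan, Modin and Verdier proved that the spherical midpoint method is a symplectic integrator on products of 2-spheres. We prove this in a few lines of vector algebra. Projection onto the tangent plane at the midpoint multiplies area by the same cosine at both ends of a step. The usual computation for the planar midpoint rule then applies, and the cosine cancels. We also prove the other assertions of their main theorem, and correct its formula for the rotation angle in the linear test problem.

## 1. The theorem

Write $[a,b,c]=a\cdot(b\times c)$. Give $M=(S^2)^n\subset(\mathbb R^3)^n$ the symplectic form

$$\omega_x(u,v)=\sum_{i=1}^n\kappa_i\,[x_i,u_i,v_i],\qquad \kappa_i>0 .$$

A vector field on $M$ is a smooth map $\xi:M\to(\mathbb R^3)^n$ with $\xi_i(x)\perp x_i$. It is *Hamiltonian* if $\iota_\xi\omega=-dH$ for some smooth function $H$, that is, if $\xi_i=\kappa_i^{-1}\,x_i\times\partial H/\partial x_i$.

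A *step* of the spherical midpoint method for $h\xi$ is a pair $(w,W)\in M\times M$, with all $w_i+W_i\neq0$, such that

$$W-w=h\,\xi(m),\qquad m_i=\frac{w_i+W_i}{|w_i+W_i|}. \tag{1}$$

Requiring $W\in M$ is no restriction, because (1) gives $|W_i|^2-|w_i|^2=(W_i+w_i)\cdot h\xi_i(m)=0$.

For an invertible linear map $L$ of $\mathbb R^{3n}$ with $L(M)=M$, put $L^*\xi=L^{-1}\circ\xi\circ L$. We call $L$ a *linear symmetry* if $L^*\xi=\xi$, and a *linear time-reversing symmetry* if $L^*\xi=-\xi$.

**Theorem 1** (the main theorem of [1], with (vi) corrected). *For all sufficiently small $|h|$, equation (1) defines a diffeomorphism $\Phi(h\xi):w\mapsto W$ of $M$. The method has the following properties.*

*(i) It is symplectic if $\xi$ is Hamiltonian.*

*(ii) It is second order accurate.*

*(iii) It is equivariant: $g^{-1}\circ\Phi(h\xi)\circ g=\Phi(h\,g^*\xi)$ for all $g\in\mathrm{SO}(3)^n$.*

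*(iv) It preserves all linear symmetries, all linear integrals, and all single-spin homogeneous quadratic integrals $x_i^{\top}Ax_i$.*

*(v) It is self-adjoint and preserves all linear time-reversing symmetries.*

*(vi) It is linearly stable. Let $n=1$ and $\xi(x)=\lambda\,x\times a$, with $|a|=1$ and $0\le\tau:=\lambda h<2$. Then each $w$ starts exactly one step, and $W$ is obtained by rotating $w$ about $a$. The angle depends only on $a\cdot w$ and is given by (5) below. On the equator $a\cdot w=0$ it equals $\arccos(1-\tau^2/2)$.*

In [1] the angle $\arccos(1-\tau^2/2)$ is stated without the restriction to the equator. We show that for $\tau>0$ it is the correct angle only there. The stability interval $0\le\tau<2$ is as stated in [1].

## 2. Earlier proofs, and what is new

The substance of the theorem is (i). The method was announced in [2], and the following arguments for (i) are known.

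**The Poisson proof [1].** One extends $H$ to $(\mathbb R^3\setminus\{0\})^n$ so that it is constant on rays, and shows that its vector field is also constant on rays. One then transports covectors through a classical midpoint step and expands the change in the Lie–Poisson bivector trilinearly. The two resulting groups of terms vanish for different reasons. Finally one restricts to a symplectic leaf and rescales to obtain the weights $\kappa_i$.

**Two geometric proofs [3].** One lifts the method to quaternions by an extended Hopf map and uses the theory of collective symplectic integrators. The other uses Riemannian submersions and Kähler geometry.

**Generating functions.** For one sphere, the map (1) already appears in a 1999 note of Ševera [4]. He observes that midpoint and chord identify the non-antipodal pairs in $\overline{S^2}\times S^2$ symplectically with the covectors of length less than $2$ in $T^*S^2$. (The bar reverses the sign of the area form.) Given this identification, (i) follows because the graph of an exact 1-form is Lagrangian.

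On this route the work lies in proving the identification. Ševera indicates that it can be derived from Archimedes' theorem, but does not write out the derivation. Rios and Ozorio de Almeida give it in polar coordinates [5, (3.5)–(3.6)]. Equivalent statements are proved by Oakley and Usher [6, Lemma 2.3], using an explicit basis of vector fields, and by Gong [7, Lemma 2.1]. Gong matches the $\mathrm{SO}(3)$ moment maps on the two sides, uses that generic orbits have codimension one, and reaches the remaining points by continuity.

**What is new.** The contribution of this paper is the proof in Section 3. It is one bilinear expansion on a single sphere, valid at every point. It needs no extension off the spheres, Poisson structure, lift, cotangent bundle, coordinates, group action or limiting argument. Its only input from symplectic geometry is that a Hamiltonian vector field satisfies $\mathcal L_\xi\omega=0$.

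The proof gives an exact formula, valid for every vector field and every step size.

**Theorem 2.** *Let $(w,W)$ be a $C^1$ family of steps for $h\xi$, parametrised by any manifold, and let $m$ be as in (1). Then*

$$W^*\omega-w^*\omega=h\;m^*(\mathcal L_\xi\omega). \tag{2}$$

Formula (2) can also be deduced from Ševera's identification, so the novelty I claim is the elementary proof, together with the correction to (vi). Two ingredients are borrowed. The bilinear expansion is the standard one for the midpoint rule on a vector space (see [8, Chapter VI]). The vanishing of the determinant of three tangent vectors is also used in [1].

## 3. Proof of symplecticity

Subscripts $s,t$ denote partial derivatives.

**Lemma.** *Let $w(s,t)$ and $W(s,t)$ be $C^1$ families of unit vectors in $\mathbb R^3$ with $w+W\ne0$. Put $m=(w+W)/|w+W|$ and $\delta=W-w$. Then*

$$[W,W_s,W_t]-[w,w_s,w_t]=[m,\delta_s,m_t]+[m,m_s,\delta_t]. \tag{3}$$

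*Proof.* Put $c=\tfrac12|w+W|>0$. Then $W=cm+\tfrac12\delta$ and $w=cm-\tfrac12\delta$. Since $|W|=|w|$, we have $\delta\perp m$, so $m\cdot W=m\cdot w=c$.

The vectors $W_s$ and $W_t$ are orthogonal to $W$, so $W_s\times W_t=[W,W_s,W_t]\,W$. The same holds for $w$. Taking scalar products with $m$ gives the first equality in

$$
\begin{aligned}
c\,\big([W,W_s,W_t]-[w,w_s,w_t]\big)
&=[m,W_s,W_t]-[m,w_s,w_t]\\
&=[m,\delta_s,(cm)_t]+[m,(cm)_s,\delta_t]\\
&=c\,\big([m,\delta_s,m_t]+[m,m_s,\delta_t]\big).
\end{aligned}
$$

The second equality is bilinearity, after substituting $cm\pm\tfrac12\delta$ for $W$ and $w$. The third holds because the terms containing $c_s$ or $c_t$ have the column $m$ twice. Divide by $c$. ∎

*Proof of Theorem 2.* Differentiating $\omega$ along the flow of $\xi$ by the product rule gives

$$(\mathcal L_\xi\omega)_x(u,v)=\sum_i\kappa_i\Big([\xi_i,u_i,v_i]+[x_i,D\xi_i\,u,v_i]+[x_i,u_i,D\xi_i\,v]\Big).$$

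The first determinant is zero, because its three columns lie in the plane $x_i^\perp$.

An identity between 2-forms can be checked on two-parameter families. Apply (3) to the $i$th spin, for which $\delta=h\xi_i(m)$, multiply by $\kappa_i$, and sum over $i$. By the formula above, the result is

$$\omega_W(W_s,W_t)-\omega_w(w_s,w_t)=h\,(\mathcal L_\xi\omega)_m(m_s,m_t).\qquad∎$$

*Proof of Theorem 1(i).* If $\xi$ is Hamiltonian, then $\mathcal L_\xi\omega=d\,\iota_\xi\omega=-d\,dH=0$. So (2) says that $W^*\omega=w^*\omega$. ∎

The argument is local and does not require $h$ to be small. It applies to every $C^1$ branch of solutions of (1), and to Hamiltonians defined only on an open subset of $M$, such as that of point vortices.

## 4. The remaining assertions

Nothing in this section depends on Section 3.

### Existence and uniqueness

In any step, $W_i$ and $w_i$ equal $c_im_i\pm\frac h2\xi_i(m)$ with $c_i>0$. Since $\xi_i(m)\perp m_i$, the condition $|W_i|=1$ determines $c_i$. Following the construction in [4], define

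$$P_h(m)_i=c_i\,m_i+\tfrac h2\,\xi_i(m),\qquad c_i=\sqrt{1-\tfrac14h^2|\xi_i(m)|^2}. \tag{4}$$

The steps are then exactly the pairs $(P_{-h}(m),P_h(m))$, where $m\in M$ satisfies $|h\xi_i(m)|<2$ for all $i$.

We have $P_0=\mathrm{id}$, and $M$ is compact. So for small $|h|$ the map $P_h:M\to M$ is a local diffeomorphism, and hence a covering. As $M$ is connected and simply connected, $P_h$ is a diffeomorphism. Therefore each $w$ starts exactly one step, and

$$\Phi(h\xi)=P_h\circ P_{-h}^{-1}$$

is a diffeomorphism depending smoothly on $h$.

### Order: (ii)

By (4), $w=m-\frac h2\xi(m)+O(h^2)$, so $m=w+\frac h2\xi(w)+O(h^2)$. Hence

$$W=w+h\xi(m)=w+h\,\xi(w)+\tfrac12h^2\,D\xi(w)\,\xi(w)+O(h^3),$$

uniformly in $w$. This agrees with the Taylor expansion of the exact flow through order $h^2$.

### Equivariance, symmetries and integrals: (iii)–(v)

Let $L$ be an invertible linear map with $L(M)=M$. We claim that on $M$ each component of $L$ has the form $(Lx)_i=Qx_j$, where $j$ and $Q\in\mathrm O(3)$ depend only on $i$.

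Choose a nonzero $3\times3$ block $Q=L_{ij}$ in the $i$th block row. Write $(Lx)_i=Qx_j+y$, where $y$ depends only on the spins other than $x_j$, and fix those spins. For every unit vector $x_j$ we have $|y\pm Qx_j|=1$, so

$$Qx_j\perp y,\qquad |Qx_j|^2=1-|y|^2 .$$

The second relation shows that $Q$ is a nonzero multiple of an orthogonal matrix. The first then forces $y=0$, and so $Q\in \mathrm O(3)$. This proves the claim.

It follows that the normalised midpoint of $(Lw,LW)$ is $Lm$. Thus $(w,W)$ is a step for $hL^*\xi$ exactly when $(Lw,LW)$ is a step for $h\xi$. Also, $(w,W)$ is a step for $h\xi$ exactly when $(W,w)$ is a step for $-h\xi$. In other words,

$$L^{-1}\circ\Phi(h\xi)\circ L=\Phi(hL^*\xi),\qquad \Phi(-h\xi)=\Phi(h\xi)^{-1}.$$

The first identity contains (iii), and the second is self-adjointness. Together they show that $L^{-1}\circ\Phi(h\xi)\circ L$ equals $\Phi(h\xi)$ for a symmetry and $\Phi(h\xi)^{-1}$ for a time-reversing symmetry.

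If $b\cdot x$ is an integral of $\xi$, then $b\cdot(W-w)=h\,b\cdot\xi(m)=0$. If $x_i^\top Ax_i$ is an integral, we may take $A$ symmetric. Then $m_i^\top A\,\xi_i(m)=0$, and

$$W_i^\top AW_i-w_i^\top Aw_i=(W_i+w_i)^\top A\,(W_i-w_i)=2c_ih\;m_i^\top A\,\xi_i(m)=0 .$$

This proves (iii), (iv) and (v).

### Linear stability: (vi)

Write $m=za+y$ with $y\perp a$, and let $Jy=y\times a$, a quarter turn of the plane $a^\perp$. Then (4) reads

$$P_{\pm h}(m)=cz\,a+\big(c\pm\tfrac\tau2J\big)y,\qquad c=\sqrt{1-\tfrac14\tau^2(1-z^2)}>0 .$$

The function $z\mapsto cz$ fixes $-1$, $0$ and $1$, and has derivative $c+\tau^2z^2/(4c)>0$. So it is a bijection of $[-1,1]$.

Each of $P_{\pm h}$ maps the circle at height $z$ onto the circle at height $cz$, turning it through the angle $\pm\arctan(\tau/(2c))$. Both maps are therefore bijections of $S^2$. Hence each $w$ starts exactly one step, and $W$ is $w$ rotated about $a$, in the sense of $J$, through the angle

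$$\theta=2\arctan\frac{\tau}{2c(z)},\qquad\text{where } z\,c(z)=a\cdot w. \tag{5}$$

In particular, the distances to the equilibria $\pm a$ are conserved, so the method is stable for $0\le\tau<2$.

On the equator, $z=0$ and $c^2+\tau^2/4=1$. Thus $\sin(\theta/2)=\tau/2$, that is, $\cos\theta=1-\tau^2/2$. This completes the proof of Theorem 1. ∎

For $\tau>0$, the number $c$ increases strictly with $|a\cdot w|$. So $\theta$ decreases strictly from its equatorial value to the limit $2\arctan(\tau/2)$ at the poles. For $\tau=1$ these two angles are $60^\circ$ and about $53.1^\circ$. This is why the angle stated in [1] needs the restriction to the equator.

## 5. Two consequences

**The converse of (i).** For small $h\neq0$, formula (2) reads

$$\Phi(h\xi)^*\omega-\omega=h\,(P_{-h}^{-1})^*\mathcal L_\xi\omega .$$

If the method is symplectic for one such $h$, then $d\,\iota_\xi\omega=\mathcal L_\xi\omega=0$. Since $M$ is simply connected, $\xi$ is Hamiltonian.

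**The extended method.** The extended method of [1] on $\mathbb R^{3n}$ is

$$W_i-w_i=h\,\Gamma_i\times\frac{\partial H}{\partial x_i}(\Gamma),\qquad \Gamma_i=\sqrt{|w_i||W_i|}\;m_i,$$

with $\Gamma_i=0$ when $w_i+W_i=0$. Taking the scalar product with $w_i+W_i$ gives $|W_i|=|w_i|=:r_i$. So the method preserves the coadjoint orbits, which are the products of spheres of radii $r_i$.

Spins with $r_i=0$ stay at $0$ and may be dropped. For the others $w_i+W_i\ne0$, since otherwise $\Gamma_i=0$ and $W_i=w_i=0$. Dividing the $i$th spin by $r_i$ turns the equation into (1), with weights $\kappa_i=r_i$ and Hamiltonian $H(r_1x_1,\dots,r_nx_n)$. With these weights, $\omega$ is the symplectic form of the orbit, up to the overall sign convention. By Theorem 2, the extended method is symplectic on every coadjoint orbit, which is the Lie–Poisson property established in [1].
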